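\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the connectivity threshold for square percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square graph of a graph $\Gamma$ records how the induced $4$--cycles of $\Gamma$ meet along their diagonals, and it reflects the geometry of the right-angled Coxeter group $W_\Gamma$. Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry found the connectivity thresholds for both versions of the square graph of an Erd\H{o}s--R\'enyi random graph, thereby proving a conjecture of Susse.

We give a short, self-contained proof of their theorem in full. Its main step obtains a giant square component from the fact that a graph has fewer bridges than vertices. The only results we quote are the inequalities of Markov, Chebyshev and Chernoff.
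\end{abstract}

\section{Introduction}

A finite graph $\Gamma$ determines a \emph{right-angled Coxeter group} $W_\Gamma$: take one generator of order two for each vertex, and require adjacent generators to commute. Let $\mathcal{G}_{n,p}$ be the Erd\H{o}s--R\'enyi random graph, in which each pair from an $n$--element vertex set is an edge independently with probability $p=p(n)$. Choosing $\Gamma\sim\mathcal{G}_{n,p}$ turns $W_\Gamma$ into a random group, whose study goes back to Charney and Farber~\cite{CF}.

Much of the large-scale geometry of $W_\Gamma$ can be read off from the induced $4$--cycles, or \emph{squares}, of $\Gamma$; see Dani and Thomas~\cite{DT} and Behrstock, Hagen and Sisto~\cite{BHS}. Two auxiliary graphs are used for this purpose. In $T_1(\Gamma)$, two non-edges of $\Gamma$ are adjacent when they are the diagonals of a square. In its line graph $S(\Gamma)$, two squares are adjacent when they share a diagonal. For random $\Gamma$, Behrstock, Falgas-Ravry, Hagen and Susse~\cite{BFHS} began the study of these graphs, and Behrstock, Falgas-Ravry and Susse~\cite{BFS} showed that a giant component emerges at $p=\sqrt{\sqrt6-2}/\sqrt n$.

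Susse~\cite{Susse} proved part~(i) of the following theorem and conjectured that his bound marks the threshold for connectivity. Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry~\cite[Theorem~1.1]{BCF} confirmed this by proving the other three parts.

\begin{theorem}[\cite{BCF,Susse}]\label{thm:main}
Fix $\varepsilon>0$, and let $\Gamma\sim\mathcal{G}_{n,p}$ with $p=p(n)$. Then, asymptotically almost surely,
\begin{enumerate}[(i)]
\item $S(\Gamma)$ is disconnected if $n^{-1}\ll p\le(1-\varepsilon)\sqrt{(\log n)/n}$;
\item $S(\Gamma)$ is connected if $(1+\varepsilon)\sqrt{(\log n)/n}\le p\le1-\omega(n^{-2})$;
\item $T_1(\Gamma)$ is disconnected if $p\le\sqrt{2-\varepsilon}\sqrt{(\log n)/n}$;
\item $T_1(\Gamma)$ is connected if $\sqrt{2+\varepsilon}\sqrt{(\log n)/n}\le p\le1-\omega(n^{-2})$.
\end{enumerate}
\end{theorem}

The difficulty lies in parts (ii) and (iv). The proof in~\cite{BCF}, the only earlier one we know of, first bounds the size of the second largest component of $T_1(\Gamma)$. That step combines the branching process and sprinkling results of~\cite{BFS}, a further exploration process, and a gluing argument based on Janson's inequality. The remaining small components are then excluded by a count over all their possible supports, which uses an extremal bound from~\cite{BFHS}.

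We prove all four parts without any of these tools. Our starting point is the following statement, which has a half-page proof by symmetry.

\begin{theorem}\label{thm:giant}
Let $\Gamma\sim\mathcal{G}_{n,p}$, where $p\to0$ and $np^2\to\infty$. Then asymptotically almost surely some component of $T_1(\Gamma)$ contains all but $o(n^2)$ of the pairs of vertices of $\Gamma$.
\end{theorem}

A component this dense is so easy to hit that a single union bound attaches every square, or every non-edge, to it, and does so with the sharp constants. Components of intermediate size never have to be considered.

\medskip

Several ingredients have precedents. The symmetry argument (Lemma~\ref{lem:bridge}) is a form of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}, proved by backwards analysis as in Chan~\cite{Chan}. The auxiliary graph to which we apply it resembles the colour graph that Blackburn and Gerke~\cite{BG} use for random intersection graphs. Intersecting non-edges are linked through a single common neighbour in~\cite[Proposition~3.2]{BCF}, for $p$ of order at least $((\log n)/n)^{1/3}$; we link them through a path instead. Holding a set of vertices in reserve comes from~\cite{BFS}, and letting that set range over unions of parts of a partition comes from~\cite{BCF}. Finally, our treatment of large $p$ and of parts (i) and (iii) condenses arguments from~\cite{BCF,Susse}.

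\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and the lemma on bridges. In Section~\ref{sec:main} we outline the argument and then prove Theorems~\ref{thm:giant} and~\ref{thm:main}, in that order. Section~\ref{sec:remarks} comments on the scope of the method.

\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{Graph theoretic notions and notation}
The vertex set of $\Gamma$ is $V=\{1,\dots,n\}$. A \emph{pair} is a $2$--element set; we abbreviate $\{x,y\}$ to $xy$ and write $A^{(2)}$ for the set of pairs in $A$. For $A\subseteq V$, the subgraph induced by $A$ is $\Gamma[A]$, and $N(A)$ is the set of vertices adjacent to \emph{every} vertex of $A$. Thus $N(x)$ is the neighbourhood of $x$, and $N(xy)=N(x)\cap N(y)$.

\subsection{The square graph}
\begin{definition}
A \emph{square} of $\Gamma$ is an induced $4$--cycle, and its two non-edges are its \emph{diagonals}. The graph $T_1(\Gamma)$ has a vertex for each non-edge of $\Gamma$, and an edge joining the two diagonals of each square. Its components are called \emph{square components}. The graph $S(\Gamma)$ is the line graph of $T_1(\Gamma)$.
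\end{definition}

Three facts follow directly from the definition.
\begin{enumerate}[(F1)]
\item The neighbours in $T_1(\Gamma)$ of a non-edge $f$ are the non-edges contained in $N(f)$.
\item For every $W\subseteq V$, the graph $T_1(\Gamma[W])$ is a subgraph of $T_1(\Gamma)$.
\item If $T_1(\Gamma)$ has at least one edge and all its edges lie in one component, then $S(\Gamma)$ is connected.
\end{enumerate}
For pairs $f$ and $g$, we write $f\leftrightarrow g$ if both are non-edges and they lie in the same square component.

\subsection{Probabilistic notation and tools}
Asymptotic notation refers to $n\to\infty$, and $a\ll b$ means $a=o(b)$. We write a.a.s.\ for `asymptotically almost surely', that is, with probability tending to $1$. A \emph{$q$--random subset} of a set contains each element independently with probability $q$. Throughout,
\[\lambda:=np^2 .\]

We use the Chernoff bound in the form $\mathbb{P}(X\le\mathbb{E}X/2)\le e^{-\mathbb{E}X/8}$ for a binomial random variable $X$. We use Chebyshev's inequality in the following form: if $\mathbb{E}X\to\infty$ and $\mathbb{E}[X(X-1)]\le(1+o(1))(\mathbb{E}X)^2$, then a.a.s.\ $X\ge2$. See~\cite{AS} for both.

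In the next lemma, the symbol $*$ stands for an absent edge.

\begin{lemma}[Few bridges]\label{lem:bridge}
Let $Z$ be a finite set, and let $e_1,\dots,e_t$ be independent, identically distributed random elements of $Z^{(2)}\cup\{*\}$. Call $i$ a \emph{bridge} if $e_i\ne*$ and the ends of $e_i$ are not joined by a path made of edges $e_j$ with $j\ne i$. Then $1$ is a bridge with probability at most $|Z|/t$.
\end{lemma}
\begin{proof}
The edges indexed by bridges are distinct and form a forest on $Z$, so there are at most $|Z|$ bridges. By symmetry, each of the $t$ indices is equally likely to be one.
\end{proof}

\section{Connectivity in square percolation}\label{sec:main}

\subsection{Proof outline}
For $p\ge n^{-1/5}$, any two non-edges have a common neighbour in $T_1(\Gamma)$ (Proposition~\ref{prop:dense}), so the real work is for smaller $p$.

To prove Theorem~\ref{thm:giant}, we fix a vertex $x$ and look at $o(n)$ pairs inside $N(x)$. Almost every non-neighbour $w$ of $x$ links two of these pairs through the non-edge $xw$. The links are independent and far outnumber the pairs, so a given link is unlikely to be a bridge. This shows that two given pairs through $x$ are a.a.s.\ in the same square component.

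We then set aside a small linear-sized set $U$ of vertices and apply Theorem~\ref{thm:giant} to the rest of the graph. A pair in $U$ fails to see the resulting giant with probability roughly $e^{-\lambda}$. There are about $n^2$ non-edges, and about $n^2\lambda^2$ squares with two diagonals each, which accounts for the thresholds $\lambda=2\log n$ and $\lambda=\log n$ (Proposition~\ref{prop:attach}). A bounded number of choices of $U$ suffices to compare any two squares or non-edges.

\subsection{The giant square component: proof of Theorem~\ref{thm:giant}}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Fix distinct vertices $x,y,z$. We first show that
\begin{equation}\label{eq:cherry}
\mathbb{P}(xy\leftrightarrow xz)=1-o(1).
\end{equation}
Since $\lambda\to\infty$, we can choose an integer $m=m(n)$ with
\[1/p\ll m\ll\sqrt n\ll np .\]
Reveal the edges at $x$, and let $Y$ be the set of vertices other than $x$ that are not adjacent to $x$. By the Chernoff bound and the assumption $p\to0$, a.a.s.\ $|N(x)|\ge2m$, $|Y|\ge n/3$ and $y,z\in Y$. Condition on any such outcome, and choose disjoint sets $A,B\subseteq N(x)$ of size $m$.

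For $w\in Y$, let $a_w$ be the lexicographically first non-edge contained in $A\cap N(w)$, if there is one. Define $b_w$ in the same way from $B\cap N(w)$. As $mp\to\infty$, the set $A\cap N(y)$ a.a.s.\ has at least two elements, and its first two elements are adjacent only with probability $p$. So a.a.s.\ $a_y$ exists, and likewise $b_z$.

Consider the following $|Y|-1$ edges on the set $Z=A^{(2)}\cup B^{(2)}$, where an edge is replaced by $*$ if one of its ends does not exist:
\[\{a_y,b_z\}\qquad\text{and}\qquad\{a_w,b_w\}\quad\text{for }w\in Y\setminus\{y,z\}.\]
Given $\Gamma[A]$ and $\Gamma[B]$, each of them is the same function of a $p$--random subset of $A$ and a $p$--random subset of $B$, and all of these subsets are independent. The edges are therefore conditionally independent and identically distributed. By Lemma~\ref{lem:bridge}, the first of them is a bridge with probability at most $m^2/(|Y|-1)=o(1)$.

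Hence a.a.s.\ $a_y$ and $b_z$ exist and are joined by a path of edges of the form $\{a_w,b_w\}$. By~(F1), whichever of $a_w$ and $b_w$ exist are neighbours of the non-edge $xw$ in $T_1(\Gamma)$. Thus $a_w\leftrightarrow b_w$ for each edge of the path, and
\[xy\leftrightarrow a_y\leftrightarrow b_z\leftrightarrow xz .\]
This proves~\eqref{eq:cherry}.

The probability in~\eqref{eq:cherry} does not depend on the choice of $x,y,z$. If $f$ and $g$ are disjoint pairs, then some third pair meets both. So $\mathbb{P}(f\leftrightarrow g)=1-o(1)$ uniformly over all distinct pairs $f$ and $g$. Now fix $f$. The expected number of pairs $g$ for which $f\leftrightarrow g$ fails is $o(n^2)$, and Markov's inequality completes the proof.
\end{proof}

\subsection{The connectivity threshold}

We begin with large $p$.

\begin{proposition}\label{prop:dense}
Let $\Gamma\sim\mathcal{G}_{n,p}$ with $n^{-1/5}\le p\le1-\omega(n^{-2})$. Then a.a.s.\ $T_1(\Gamma)$ has at least two vertices, and any two of its vertices have a common neighbour.
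\end{proposition}
\begin{proof}
Put $q=1-p$. Since $n^2q\to\infty$, there are a.a.s.\ at least two non-edges. Fix distinct pairs $f$ and $g$. The size of $N(f\cup g)$ is binomial with mean at least $(n-4)p^4$, so it is less than $np^4/3$ with probability at most $e^{-\Omega(n^{1/5})}$. Otherwise $N(f\cup g)$ contains $\Omega(n^2p^8)$ pairs, and the conditional probability that all of them are edges is at most $e^{-\Omega(qn^2p^8)}$. These events are independent of $\Gamma[f\cup g]$. By~(F1), the expected number of choices of two non-edges with no common neighbour in $T_1(\Gamma)$ is therefore at most
\[(n^2q)^2\left(e^{-\Omega(n^{1/5})}+e^{-\Omega(qn^2p^8)}\right).\]
This tends to $0$, because $qn^2p^8\ge n^{2/5}/2$ when $p\le1/2$, and $qn^2p^8\ge n^2q/256$ when $p\ge1/2$.
\end{proof}

For small $p$, we attach everything inside a reserved set to the giant component outside it.

\begin{proposition}\label{prop:attach}
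Fix $\delta\in(0,1/2)$ and a set $U\subseteq V$ with $|U|\le\delta n/2$. Let $\Gamma\sim\mathcal{G}_{n,p}$ with $p\to0$.
\begin{enumerate}[(a)]
\item If $(1-2\delta)\lambda\ge\log n$, then a.a.s.\ the diagonals of all squares of $\Gamma[U]$ lie in one component of $T_1(\Gamma)$.
\item If $(1-2\delta)\lambda\ge2\log n$, then a.a.s.\ all non-edges of $\Gamma[U]$ lie in one component of $T_1(\Gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $W=V\setminus U$. By Theorem~\ref{thm:giant}, a.a.s.\ $T_1(\Gamma[W])$ has a component $C$ that omits only $o(n^2)$ pairs of $W^{(2)}$. Condition on any such $\Gamma[W]$. By~(F2), $C$ lies within one component of $T_1(\Gamma)$.

Call $u$ a \emph{partner} of $v$ if $uv\in C$, and let $R$ be the set of vertices of $W$ with at least $(1-\delta)n$ partners. Each vertex of $W\setminus R$ lies in at least $\delta n/2-1$ omitted pairs. So $|W\setminus R|=o(n)$, and $|R|\ge(1-\delta)n$ for large $n$.

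Call a pair $f\subseteq U$ \emph{stranded} if $N(f)$ contains no member of $C$. By~(F1), a non-edge in $U$ that is not stranded has a neighbour in $C$. It is thus enough to show that a.a.s.\ no square of $\Gamma[U]$ has both diagonals stranded in case~(a), and that a.a.s.\ no pair is stranded in case~(b).

If $f$ is stranded, then either $N(f)$ is disjoint from $R$, or it contains some $v\in R$ and no partner of $v$. Since $N(f)\cap W$ is a $p^2$--random subset of $W$,
\[\mathbb{P}(f\text{ is stranded})\le(1+np^2)(1-p^2)^{(1-\delta)n}\le(1+\lambda)e^{-(1-\delta)\lambda}=:\rho .\]
As $\lambda\to\infty$, we have $\lambda\rho=o(e^{-(1-2\delta)\lambda})$. In case~(b) this gives $n^2\rho=o(1)$, and a union bound finishes the proof.

In case~(a) it gives $n\lambda\rho=o(1)$. Whether $f$ is stranded depends only on the edges between $f$ and $W$. Disjoint pairs are therefore stranded independently of each other and of $\Gamma[U]$. So the expected number of squares of $\Gamma[U]$ with both diagonals stranded is at most $n^4p^4\rho^2=(n\lambda\rho)^2=o(1)$.
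\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon<1$.

\medskip\noindent\textbf{Parts (ii) and (iv).}
We treat separately those $n$ for which $p\ge n^{-1/5}$ and those for which $p<n^{-1/5}$. In the first case, both parts follow from Proposition~\ref{prop:dense} and~(F3).

In the second case, define $\delta$ by $(1-2\delta)(1+\varepsilon/2)=1$. The hypothesis of~(ii) then implies that of Proposition~\ref{prop:attach}(a), and the hypothesis of~(iv) implies that of Proposition~\ref{prop:attach}(b). Partition $V$ into $\lceil20/\delta\rceil$ parts, as equally as possible. There are $O(1)$ sets $U$ that are unions of eight parts, and for large $n$ each has size at most $\delta n/2$. So a.a.s.\ the relevant conclusion of Proposition~\ref{prop:attach} holds for all these sets at once. Any two squares, and any two non-edges, lie together in one such $U$. Hence all edges of $T_1(\Gamma)$ lie in one component in case~(ii), and all its vertices do in case~(iv). By Theorem~\ref{thm:giant}, $T_1(\Gamma)$ a.a.s.\ has an edge, so (ii) and (iv) follow.

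\medskip

In the two remaining parts $\lambda\le2\log n$, so $np^3\to0$, and we use the following estimate. Let $f_1,\dots,f_k$ be distinct pairs, where $k\le4$, and let $F$ be their union. Two distinct pairs cover at least three vertices. By inclusion--exclusion, a given vertex outside $F$ therefore lies in $\bigcup_iN(f_i)$ with probability $kp^2+O(p^3)$. Consequently
\begin{equation}\label{eq:lonely}
\mathbb{P}\bigl(N(f_i)\subseteq F\text{ for all }i\bigr)=\bigl(1-kp^2+O(p^3)\bigr)^{n-|F|}=(1+o(1))e^{-k\lambda},
\end{equation}
and this event is independent of $\Gamma[F]$.

\medskip\noindent\textbf{Part (iii).}
Let $X$ count the non-edges $f$ with $N(f)=\emptyset$; these are isolated vertices of $T_1(\Gamma)$. By~\eqref{eq:lonely} with $k=1$ and $k=2$,
\[\mathbb{E}X=(1+o(1))\binom n2e^{-\lambda}=\Omega(n^\varepsilon)\qquad\text{and}\qquad\mathbb{E}[X(X-1)]\le(1+o(1))\binom n2^2e^{-2\lambda}.\]
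So a.a.s.\ $X\ge2$, and $T_1(\Gamma)$ is disconnected.

\medskip\noindent\textbf{Part (i).}
Let $X$ count the squares whose diagonals $f,g$ satisfy $N(f)=g$ and $N(g)=f$; these are isolated vertices of $S(\Gamma)$. By~\eqref{eq:lonely} with $k=2$,
\[\mathbb{E}X=(1+o(1))\,3\binom n4p^4(1-p)^2e^{-2\lambda}=(1+o(1))\frac{(np)^4}{8}e^{-2\lambda}.\]
This tends to infinity. Indeed, it is $\Omega((np)^4)$ when $\lambda\le1$, and it is $\Omega(n^{2-2(1-\varepsilon)^2})$ when $1\le\lambda\le(1-\varepsilon)^2\log n$.

Two distinct squares counted by $X$ have four distinct diagonals, so any two vertices they share are adjacent. They are therefore disjoint, or meet in one vertex, or meet in one edge. By~\eqref{eq:lonely} with $k=4$, and since $n^2p\to\infty$,
\[\mathbb{E}[X(X-1)]\le(1+o(1))\left(\frac{n^8p^8}{64}+O(n^7p^8)+O(n^6p^7)\right)e^{-4\lambda}=(1+o(1))(\mathbb{E}X)^2 .\]
So a.a.s.\ $X\ge2$, and $S(\Gamma)$ is disconnected.
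\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The bound on the second largest square component in~\cite[Theorem~1.4]{BCF} applies already for $\lambda\ge C\log\log n$ and is of independent interest. Our argument bypasses that bound and does not reprove it. The coarse cubical rigidity result~\cite[Theorem~1.3]{BCF} has its own short first moment proof, which does not depend on Theorem~\ref{thm:main}.

The proof of Theorem~\ref{thm:giant} needs $\lambda\to\infty$ in order to fit $m$ between $1/p$ and $\sqrt n$. It therefore does not reach the phase transition at constant $\lambda$ studied in~\cite{BFS}. Also, Lemma~\ref{lem:bridge} produces a path without any useful control on its length, so it does not address the question about the diameter of $T_1(\Gamma)$ raised in~\cite[Section~4]{BCF}.

\end{document}
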